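\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfzero}{\mathbf{0}}
\newcommand{\bfphi}{\boldsymbol{\phi}}
\newcommand{\bfpsi}{\boldsymbol{\psi}}
\newcommand{\cL}{\mathcal{L}}
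\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\Ps}{P_{\sigma}}
\newcommand{\Cs}{\mathbf{C}^{\infty}_{0,\sigma}(\Omega)}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\sub}[2]{\par\medskip\noindent{\bf #1. #2.}\ \ }

\begin{document}

\title{\LARGE\bf A short proof of nonlinear instability for spectrally
unstable steady flows past a rotating obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Galdi and Neustupa proved that a steady Navier--Stokes flow past a
rotating body is nonlinearly unstable whenever the spectrum of the
linearized operator $\cL$ meets the open right half-plane: strong
solutions starting arbitrarily close to it in $\bfW^{1,2}$ move a fixed
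distance away from it in $\bfL^2$. We derive this theorem from one energy
inequality, the uniform boundedness principle and a contraction argument.
The spectrum enters only through the positivity of the growth bound of
$\rme^{\cL t}$. No eigenfunction is needed, and no decay of the steady flow
is used.
\end{abstract}

\noindent
{\it AMS math.~classification (2020):} \ 35Q30, 35B35, 47D06, 76D05.

\section{Introduction}

\sub{1.1}{The equations of motion}
Let a compact rigid body travel through a viscous incompressible liquid
with constant velocity $u_\infty\bfe_1$ while spinning about the
$x_1$--axis with constant angular velocity $\omega$. Seen from the body, the
liquid fills a fixed exterior domain $\Omega\subset\R^3$. We assume that
$\partial\Omega$ is of class $C^{2+\theta}$ for some $\theta\in(0,1)$, and put
\[
\bfb(\bfx)\ :=\ \omega\,\bfe_1\times\bfx+u_\infty\bfe_1 .
\]
The velocity $\bfu$ and the pressure $p$ satisfy
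\begin{equation}
\begin{gathered}
\partial_t\bfu-\bfb\cdot\nabla\bfu+\omega\,\bfe_1\times\bfu+
\bfu\cdot\nabla\bfu=-\nabla p+\nu\Delta\bfu+\bfg,\qquad \dv\bfu=0,\\
\bfu=\bfb\ \ \mbox{on }\partial\Omega,\qquad
\bfu\to\bfzero\ \ \mbox{as }|\bfx|\to\infty,
\end{gathered}\label{NS}
\end{equation}
where $\nu>0$ is the viscosity and $\bfg$ is a steady body force. The local
solvability of this problem was studied by Hishida \cite{Hi}, Galdi and
Silvestre \cite{GaSi}, and Cumsille and Tucsnak \cite{CuTu}.

\sub{1.2}{The steady flow and its perturbations}
Let $(\bfU,\Pi)$ be a steady solution of (\ref{NS}) such that
\begin{equation}
\bfU\ \mbox{ and }\ \nabla\bfU\ \mbox{ are bounded in }\Omega.
\label{U}
\end{equation}
This holds for all the flows considered in \cite{GaNe2}, where $\nabla\bfU$
must in addition satisfy conditions of decay and summability. The pair
$\bfu=\bfU+\bfv$, $p=\Pi+q$ solves (\ref{NS}) if and only if
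\begin{equation}
\begin{gathered}
\partial_t\bfv-\bfb\cdot\nabla\bfv+\omega\,\bfe_1\times\bfv+
\bfU\cdot\nabla\bfv+\bfv\cdot\nabla\bfU+\bfv\cdot\nabla\bfv=
-\nabla q+\nu\Delta\bfv,\\
\dv\bfv=0,\qquad \bfv=\bfzero\ \ \mbox{on }\partial\Omega,\qquad
\bfv\to\bfzero\ \ \mbox{as }|\bfx|\to\infty.
\end{gathered}\label{pert}
\end{equation}
Elimination of the pressure leads to an equation
$\rmd\bfv/\rmd t=\cL\bfv+\cN\bfv$, with $\cL$ linear and $\cN$ quadratic; see
subsection 2.3.

\sub{1.3}{Earlier work on spectral instability}
For abstract equations with a superlinear remainder, instability was deduced
from an unstable spectrum by Daleckii and Krein \cite[Theorem VII.2.3]{DaKr},
Henry \cite[Theorem 5.1.5]{He}, and Shatah and Strauss \cite{ShSt}; see
\cite{GaTeZu} for a survey. Strauss and Wang \cite{StWa} allowed the
nonlinearity to lose regularity, provided that the semigroup restores it with
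a bound integrable in time. Their conclusion is instability in the stronger
of the two norms. The Navier--Stokes equations without rotation were treated
by Sazonov \cite{Sa} and by Friedlander, Pavlovi\'c and Shvydkoy
\cite{FrPaSh}. Both papers use the analyticity of the semigroup, which fails
when $\omega\neq0$.

The rotating case is due to Galdi and Neustupa \cite[Theorem 2]{GaNe2}, and
we know of no other proof. They first show that the growth bound of
$\rme^{\cL t}$ equals the spectral bound of $\cL$ and that there is a
rightmost eigenvalue \cite[Theorem 1]{GaNe2}. This requires the essential
spectrum of $\cL$, the smoothing estimates of \cite{HiSh} and \cite{Sh}, and a
compactness argument. They then split the perturbation by means of an
auxiliary selfadjoint operator, invoke weighted bounds for its eigenfunctions
from \cite{GaNe1}, and close a system of estimates for the two parts.

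\sub{1.4}{The result and the method}
Theorem \ref{T} below contains the instability theorem of \cite{GaNe2}, with
the same class of solutions and the same norms. Its proof uses none of the
steps just listed. In particular, the equality of the two bounds is neither
needed nor reproved. The only fact that we take from the literature on
rotating bodies is that the operator corresponding to $\bfU=\bfzero$
generates a $C_0$--semigroup.

The idea is as follows. Let $\gamma>0$ be the growth bound of $\rme^{\cL t}$
and let $\gamma/2<\alpha<\gamma$. By the uniform boundedness principle, some
orbit is not $O(\rme^{\alpha t})$. Stop it at a time $T$ when its norm, divided
by $\rme^{\alpha t}$, sets a new record, and scale it to size $\epsilon$ at that
time. Backwards from $T$ it then decays at least like
$\epsilon\,\rme^{-\alpha(T-t)}$. The quadratic term has about twice this
exponent. Since $2\alpha>\gamma$, its contribution is $O(\epsilon^2)$, uniformly
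in $T$. An energy inequality makes up for the derivative lost in $\cN$.

Comparing the doubled exponent with the growth bound is the classical
mechanism of \cite{DaKr,He,ShSt,StWa}. That a rate above half of the maximal
one suffices is explicit, for sectorial operators with periodic coefficients,
in Smith \cite{Sm}. Dense sets of growing orbits were obtained, for compact
nonlinearities, by M\"uller, Schnaubelt and Tomilov \cite{MuScTo}. Our energy
inequality is of the kind used to construct strong solutions in
\cite{GaSi,CuTu}, and rests on an identity of Rellich type. The
simplification comes from replacing eigenvectors, exact or approximate, by a
stopped orbit, and from choosing a norm in which a single contraction gives
both the existence of the strong solution and its growth in $\bfL^2$.

\section{The linearized operator and the linear problem}

\sub{2.1}{Notation}
All functions are real. The spectrum $\sigma(\cL)$ is that of the
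complexification of $\cL$. Constants denoted by $c$ may change from line to
line, while numbered constants are fixed. In this section they depend only on
$\Omega$, $\nu$, $\omega$, $u_\infty$ and $\bfU$.

\begin{list}{$\circ$}{\setlength{\leftmargin}{14pt}\setlength{\itemsep}{0pt}}
\item
$\|\cdot\|_r$ and $\|\cdot\|_{k,r}$ are the norms in $\bfL^r(\Omega)$ and
$\bfW^{k,r}(\Omega)$, with $\|\bfphi\|_{1,2}^2=\|\bfphi\|_2^2+\|\nabla\bfphi\|_2^2$.
The scalar product in $\bfL^2(\Omega)$ is $(\cdot\,,\cdot)_2$.

\item
$\bfH=\bfL^2_\sigma(\Omega)$ and $\bfV=\bfW^{1,2}_{0,\sigma}(\Omega)$ are the
closures of $\Cs$, the space of solenoidal test fields, in $\bfL^2(\Omega)$ and
$\bfW^{1,2}(\Omega)$. The orthogonal projection onto $\bfH$ is $\Ps$. The
operator norm in $\bfH$ is $\|\cdot\|$.

\item
$A:=\Ps\Delta$ is the Stokes operator, $D(A)=\bfV\cap\bfW^{2,2}(\Omega)$, and
$\Lambda:=I-A$.

\item
For $\bfphi\in D(A)$ we put
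\begin{gather*}
\cR\bfphi:=\bfb\cdot\nabla\bfphi-\omega\,\bfe_1\times\bfphi,\qquad
B\bfphi:=-\Ps(\bfU\cdot\nabla\bfphi+\bfphi\cdot\nabla\bfU),\\
\cN\bfphi:=-\Ps(\bfphi\cdot\nabla\bfphi).
\end{gather*}
In the notation of \cite{GaNe2}, $\cR=\omega B^0+u_\infty B^1$ and $B=B^2$.

\item
On $D(\cL):=\{\bfphi\in D(A);\ \bfb\cdot\nabla\bfphi\in\bfL^2(\Omega)\}$ we define
\[
\cL^0:=\nu A+\cR,\qquad \cL:=\cL^0+B.
\]
These operators take values in $\bfH$; see subsection 4.1.
\end{list}

\sub{2.2}{Basic inequalities}
For $\bfphi\in D(A)$ we have
\begin{equation}
\|\bfphi\|_{2,2}\leq c\,\|\Lambda\bfphi\|_2,\qquad
\|\bfphi\|_{1,2}^2=(\bfphi,\Lambda\bfphi)_2\leq\|\bfphi\|_2\,\|\Lambda\bfphi\|_2,\qquad
\|B\bfphi\|_2\leq c\,\|\bfphi\|_{1,2}.
\label{basic}
\end{equation}
The first inequality is the standard regularity estimate for the Stokes
operator \cite[Theorem III.2.1.1]{So}, and the last one follows from
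(\ref{U}). The term with the unbounded coefficient $\bfb$ satisfies
\begin{equation}
|(\cR\bfphi,\Lambda\bfphi)_2|\ \leq\ c\,\|\bfphi\|_{1,2}\,\|\Lambda\bfphi\|_2
\qquad\mbox{for }\bfphi\in D(\cL).
\label{rot}
\end{equation}
This is an integration by parts, carried out in subsection 4.2. Since
$\cL=-\nu\Lambda+\nu I+\cR+B$, it follows from (\ref{basic}), (\ref{rot}) and
Young's inequality that
\begin{equation}
\begin{aligned}
(\cL\bfphi,\Lambda\bfphi)_2\ &\leq\ -\nu\,\|\Lambda\bfphi\|_2^2+
c\,\|\bfphi\|_2^{1/2}\,\|\Lambda\bfphi\|_2^{3/2}\\
&\leq\ -\tfrac34\nu\,\|\Lambda\bfphi\|_2^2+c_1\|\bfphi\|_2^2
\qquad\mbox{for }\bfphi\in D(\cL).
\end{aligned}
\label{coer}
\end{equation}
In particular,
\begin{equation}
\|\Lambda\bfphi\|_2\ \leq\ c\,\bigl(\|\cL\bfphi\|_2+\|\bfphi\|_2\bigr)
\qquad\mbox{for }\bfphi\in D(\cL).
\label{graph}
\end{equation}
Dropping $B$, we get the same estimates for $\cL^0$.

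\sub{2.3}{The operator equation and its strong solutions}
For $T>0$, let
\[
\bfX_T\ :=\ C\bigl([0,T];\bfV\bigr)\cap L^2\bigl(0,T;D(A)\bigr).
\]
Given $\bff\in L^2(0,T;\bfH)$, we call $\bfv$ a {\it strong solution} of
$\rmd\bfv/\rmd t=\cL\bfv+\bff$ on $(0,T)$ if $\bfv\in\bfX_T$ and
\begin{equation}
\partial_t\bfv-\cR\bfv\ =\ \nu A\bfv+B\bfv+\bff
\label{strong}
\end{equation}
in the sense of distributions. The left-hand side then belongs to
$L^2(0,T;\bfH)$. With $\bff=\cN\bfv$, this defines strong solutions of
\begin{equation}
\frac{\rmd\bfv}{\rmd t}\ =\ \cL\bfv+\cN\bfv,
\label{eq}
\end{equation}
and they belong to the class used in \cite{GaNe2}. Each of them solves
(\ref{pert}), with
$\nabla q=(I-\Ps)(\nu\Delta\bfv-\bfU\cdot\nabla\bfv-\bfv\cdot\nabla\bfU-\bfv\cdot\nabla\bfv)$.

\sub{2.4}{The semigroup and its growth bound}
The operator $\cL^0$, with domain $D(\cL)$, generates a $C_0$--semigroup of
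contractions in $\bfH$; see \cite{Hi} for $u_\infty=0$ and \cite{Sh} in general.
By (\ref{basic}) and (\ref{graph}) for $\cL^0$, the operator $B$ is
$\cL^0$--bounded with relative bound zero. Moreover, $B-cI$ is dissipative for
large $c$, because $(B\bfphi,\bfphi)_2=-(\bfphi\cdot\nabla\bfU,\bfphi)_2$. A
dissipative perturbation with relative bound less than one preserves the
generation of a contraction semigroup \cite[Corollary 3.3.3]{Pa}. Hence $\cL$
generates a $C_0$--semigroup $\rme^{\cL t}$ in $\bfH$, as is also shown in
\cite{GaNe1}. Its growth bound is
\[
\gamma\ :=\ \inf\Bigl\{\mu\in\R;\ \sup_{t\geq0}\,\rme^{-\mu t}\,\|\rme^{\cL t}\|<\infty\Bigr\}\ <\ \infty.
\]
For $\re\lambda>\gamma$, the Laplace transform of the semigroup inverts
$\lambda I-\cL$. Therefore
\begin{equation}
\re\lambda\ \leq\ \gamma\qquad\mbox{for all }\lambda\in\sigma(\cL).
\label{sg}
\end{equation}

\sub{2.5}{A weighted energy estimate}
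For each $\mu\geq0$, the space $\bfX_T$ is complete in the norm
\[
\tn{\bfu}_\mu^2\ :=\ \max_{0\leq t\leq T}\,\rme^{2\mu(T-t)}\,\|\bfu(t)\|_{1,2}^2+
\int_0^T\rme^{2\mu(T-t)}\,\|\Lambda\bfu(t)\|_2^2\;\rmd t.
\]
This norm increases with $\mu$, and $\|\bfu(T)\|_2\leq\tn{\bfu}_\mu$.

\begin{lemma}\label{L}
Let $\bfu_0\in\bfV$ and $\bff\in L^2(0,T;\bfH)$. Then
\begin{equation}
\bfu(t)\ :=\ \rme^{\cL t}\bfu_0+\int_0^t\rme^{\cL(t-\tau)}\,\bff(\tau)\;\rmd\tau
\label{duh}
\end{equation}
is a strong solution of $\rmd\bfu/\rmd t=\cL\bfu+\bff$ on $(0,T)$, and
\begin{equation}
\tn{\bfu}_\mu^2\ \leq\ c_2\Bigl(\rme^{2\mu T}\,\|\bfu_0\|_{1,2}^2+
\int_0^T\rme^{2\mu(T-t)}\bigl(\|\bfu\|_2^2+\|\bff\|_2^2\bigr)\,\rmd t\Bigr),
\label{en}
\end{equation}
where $c_2\geq1$ is independent of $T>0$ and $\mu\geq0$.
\end{lemma}

\begin{proof}
Suppose first that $\bfu_0\in\Cs$ and $\bff\in C^1([0,T];\bfH)$. Then $\bfu$ is a
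classical solution \cite[Corollary 4.2.5]{Pa}: it lies in $C^1([0,T];\bfH)$,
takes values in $D(\cL)$, and $\rmd\bfu/\rmd t=\cL\bfu+\bff$. By (\ref{graph}),
$\Lambda\bfu$ is continuous in $\bfH$. We may thus divide the identity
\[
\|\bfu(t+h)\|_{1,2}^2-\|\bfu(t)\|_{1,2}^2=
\bigl(\bfu(t+h)-\bfu(t),\,\Lambda\bfu(t+h)+\Lambda\bfu(t)\bigr)_2
\]
by $h$ and let $h\to0$. Together with (\ref{coer}), this gives
\[
\frac{\rmd}{\rmd t}\,\|\bfu\|_{1,2}^2\ =\ 2\,(\cL\bfu+\bff,\Lambda\bfu)_2\ \leq\
-\nu\,\|\Lambda\bfu\|_2^2+2c_1\|\bfu\|_2^2+\frac2\nu\,\|\bff\|_2^2.
\]
Multiplying by the nonincreasing function $\rme^{2\mu(T-t)}$ and integrating,
we obtain (\ref{en}).

In general, approximate $\bfu_0$ in $\bfV$ and $\bff$ in $L^2(0,T;\bfH)$ by data
of the above kind. By (\ref{duh}), the corresponding solutions converge to
$\bfu$ in $C([0,T];\bfH)$. By (\ref{en}), applied to their differences, they
converge in $\bfX_T$. Hence (\ref{strong}) and (\ref{en}) pass to the limit.
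\end{proof}

\section{Instability of the zero solution of equation (\ref{eq})}

\begin{theorem}\label{T}
Let $\bfU$ satisfy (\ref{U}), and suppose that $\sigma(\cL)$ contains a point
with positive real part. Then there is $\epsilon>0$ with the following
property. For every $\delta>0$ one can find $T>0$, $t^*\in(0,T)$ and a strong
solution $\bfv$ of (\ref{eq}) on $(0,T)$ such that
\[
\|\bfv(0)\|_{1,2}\leq\delta\qquad\mbox{and}\qquad\|\bfv(t^*)\|_2\geq\epsilon.
\]
Thus the steady solution $\bfU$ of (\ref{NS}) is unstable in this sense.
\end{theorem}

\noindent
The proof occupies subsections 3.1--3.4. By (\ref{sg}), $\gamma>0$. We fix
numbers $\alpha$ and $\beta$ with
\[
\gamma/2\ <\ \beta\ <\ \alpha\ <\ \gamma.
\]
From now on constants may depend on $\alpha$ and $\beta$, but never on $T$ or
$\delta$.

\sub{3.1}{The quadratic term}
For $\bfu,\bfw\in\bfX_T$, put $\bff:=-\Ps(\bfu\cdot\nabla\bfw)$ and
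\[
Q(\bfu,\bfw)(t)\ :=\ \int_0^t\rme^{\cL(t-\tau)}\,\bff(\tau)\;\rmd\tau.
\]
Sobolev's inequality and (\ref{basic}) give
$\|\bff\|_2\leq\|\bfu\|_4\|\nabla\bfw\|_4\leq c\,\|\bfu\|_{1,2}\|\Lambda\bfw\|_2$.
Hence $\bff$ can carry twice the exponent:
\[
\int_0^T\rme^{4\beta(T-t)}\,\|\bff\|_2^2\;\rmd t\ \leq\
c\,\tn{\bfu}_\beta^2\,\tn{\bfw}_\beta^2.
\]
The function $\bfy:=Q(\bfu,\bfw)$ satisfies
\[
\rme^{2\beta(T-t)}\,\|\bfy(t)\|_2\ \leq\
\int_0^t k(t-\tau)\;\rme^{2\beta(T-\tau)}\,\|\bff(\tau)\|_2\;\rmd\tau,
\qquad k(s):=\rme^{-2\beta s}\,\|\rme^{\cL s}\|,
\]
and $k\in L^1(0,\infty)$ because $2\beta>\gamma$. By Young's convolution
inequality,
\[
\int_0^T\rme^{4\beta(T-t)}\,\|\bfy\|_2^2\;\rmd t\ \leq\
\|k\|_{L^1(0,\infty)}^2\int_0^T\rme^{4\beta(T-t)}\,\|\bff\|_2^2\;\rmd t.
\]
Lemma \ref{L} with $\mu=2\beta$ now shows that $Q(\bfu,\bfw)\in\bfX_T$ and
\begin{equation}
\tn{Q(\bfu,\bfw)}_\beta\ \leq\ \tn{Q(\bfu,\bfw)}_{2\beta}\ \leq\
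c_3\,\tn{\bfu}_\beta\,\tn{\bfw}_\beta,
\label{bil}
\end{equation}
with $c_3>0$ independent of $T$.

\sub{3.2}{A growing orbit}
Since $\alpha<\gamma$, the operators $\rme^{-\alpha t}\rme^{\cL t}$, $t\geq0$, are
not uniformly bounded in $\bfH$. By the uniform boundedness principle,
$\rme^{-\alpha t}\|\rme^{\cL t}\bfpsi\|_2$ is unbounded for some $\bfpsi\in\bfH$.
The function $t\,\rme^{\cL t}\bfpsi$ has the form (\ref{duh}), with
$\bfu_0=\bfzero$ and $\bff(\tau)=\rme^{\cL\tau}\bfpsi$. So its value
$\rme^{\cL}\bfpsi$ at $t=1$ lies in $\bfV$, by Lemma \ref{L}. Normalizing this
value, we obtain $\bfphi\in\bfV$ such that $\|\bfphi\|_{1,2}=1$ and the
continuous function
\begin{equation}
g(t)\ :=\ \rme^{-\alpha t}\,\|\rme^{\cL t}\bfphi\|_2
\quad\mbox{is unbounded on }[0,\infty).
\label{orbit}
\end{equation}

\sub{3.3}{The numbers $\epsilon$ and $T$}
Put
\[
c_4\ :=\ 2\,\Bigl(c_2+\frac{c_2}{2(\alpha-\beta)}\Bigr)^{1/2}\ \geq\ 1,\qquad
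\epsilon\ :=\ \frac{1}{8\,c_3\,c_4^2}.
\]
It suffices to consider $0<\delta<2\epsilon$. Since $g(0)\leq1$, there is a first
time $T>0$ at which $\delta\,g(T)=2\epsilon$. Let
\[
\bfz(t)\ :=\ \delta\,\rme^{-\alpha T}\,\rme^{\cL t}\bfphi.
\]
Then $\|\bfz(t)\|_2=\delta\,g(t)\,\rme^{-\alpha(T-t)}$, so that
\begin{equation}
\|\bfz(T)\|_2=2\epsilon,\qquad
\|\bfz(t)\|_2\leq2\epsilon\,\rme^{-\alpha(T-t)}\quad\mbox{for }0\leq t\leq T.
\label{z}
\end{equation}
Moreover, $\rme^{\beta T}\|\bfz(0)\|_{1,2}\leq\delta<2\epsilon$. Lemma \ref{L} with
$\mu=\beta$ and $\bff=\bfzero$ yields $\bfz\in\bfX_T$ and
\begin{equation}
\tn{\bfz}_\beta^2\ \leq\ 4\,c_2\,\epsilon^2\Bigl(1+
\int_0^T\rme^{-2(\alpha-\beta)(T-t)}\;\rmd t\Bigr)\ \leq\ c_4^2\,\epsilon^2.
\label{zX}
\end{equation}

\sub{3.4}{End of the proof}
Consider the map $\bfv\mapsto\bfz+Q(\bfv,\bfv)$ on the closed ball
$\tn{\bfv}_\beta\leq2c_4\epsilon$ in $\bfX_T$. On this ball, (\ref{bil}) gives
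\begin{equation}
\tn{Q(\bfv,\bfv)}_\beta\ \leq\ 4\,c_3\,c_4^2\,\epsilon^2\ =\ \epsilon/2.
\label{Q}
\end{equation}
By (\ref{zX}) and (\ref{Q}), the ball is mapped into itself. By (\ref{bil}) and
the bilinearity of $Q$, the Lipschitz constant of the map is at most
$4c_3c_4\epsilon\leq\frac12$. Hence it has a fixed point $\bfv$. By Lemma
\ref{L} with $\bff=\cN\bfv$, this is a strong solution of (\ref{eq}) on $(0,T)$.
It satisfies $\|\bfv(0)\|_{1,2}=\delta\,\rme^{-\alpha T}\leq\delta$ and, by
(\ref{z}) and (\ref{Q}),
\[
\|\bfv(T)\|_2\ \geq\ \|\bfz(T)\|_2-\tn{Q(\bfv,\bfv)}_\beta\ \geq\ \tfrac32\,\epsilon.
\]
By continuity, $\|\bfv(t^*)\|_2\geq\epsilon$ for all $t^*<T$ close to $T$.
Theorem \ref{T} is proved. \hfill$\square$

\sub{3.5}{Remarks}
The spectral hypothesis served only to show that $\gamma>0$. All the initial
values above are multiples of one field $\bfphi$, and any unit vector of
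$\bfV$ with the property (\ref{orbit}) can be used, with the same $\epsilon$.
The operators $\rme^{-\alpha t}\rme^{\cL t}:\bfV\to\bfH$ are unbounded at one
point, hence at all points of a dense $G_\delta$ subset of $\bfV$, by the
Banach--Steinhaus theorem. Thus a generic direction in $\bfV$ is unstable. If
$\cL$ has an eigenvalue $\lambda$ with $\re\lambda>\gamma/2$, one may choose
$\alpha<\re\lambda$ and take for $\bfphi$ a multiple of the real or the
imaginary part of an eigenfunction, as in \cite{GaNe2}.

\section{Appendix}

\sub{4.1}{The inclusion $\cR\bfphi\in\bfH$}
Let $\bfphi\in D(\cL)$. Since $\dv\bfb=\dv\bfphi=0$ and
$\bfphi\cdot\nabla\bfb=\omega\,\bfe_1\times\bfphi$, we have
$\cR\bfphi=\curl(\bfphi\times\bfb)$. As $\bfphi\times\bfb$ vanishes on
$\partial\Omega$, it follows that $(\cR\bfphi,\nabla\chi)_2=0$ for all
$\chi\in C_0^\infty(\R^3)$. Thus $\cR\bfphi$ is a solenoidal field in
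$\bfL^2(\Omega)$ with zero normal trace. In an exterior domain with Lipschitz
boundary, these are exactly the elements of $\bfH$ \cite[Section III.2]{Ga}.

\sub{4.2}{Estimate (\ref{rot})}
Let $\bfphi\in D(\cL)$. Since $\cR\bfphi\in\bfH$, the projection in $\Lambda$ may
be dropped:
\[
(\cR\bfphi,\Lambda\bfphi)_2\ =\ (\bfb\cdot\nabla\bfphi,\,\bfphi-\Delta\bfphi)_2-
\omega\,(\bfe_1\times\bfphi,\,\bfphi-\Delta\bfphi)_2.
\]
The last term is bounded by $c\,\|\bfphi\|_2\|\bfphi\|_{2,2}$. Because the matrix
$\nabla\bfb$ is skew--symmetric, direct differentiation gives
\[
(\bfb\cdot\nabla\bfphi)\cdot(\bfphi-\Delta\bfphi)=\dv\bfF,\qquad
\bfF:=\tfrac12\bigl(|\bfphi|^2+|\nabla\bfphi|^2\bigr)\,\bfb-
\sum_{i=1}^3(\bfb\cdot\nabla\phi_i)\,\nabla\phi_i.
\]
The field $\bfF$ is of class $W^{1,1}$ on bounded parts of $\Omega$, and both
$\dv\bfF$ and $|\bfF|/(1+|\bfx|)$ are integrable over $\Omega$. As
$\int_1^\infty\rmd r/r=\infty$, there are radii $r_n\to\infty$ such that
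$\int_{|\bfx|=r_n}|\bfF|\;\rmd S\to0$. Apply the divergence theorem in
$\Omega\cap\{|\bfx|<r_n\}$ and let $n\to\infty$. With $\bfn$ the outer normal,
we get
\[
\bigl|(\bfb\cdot\nabla\bfphi,\,\bfphi-\Delta\bfphi)_2\bigr|\ =\
\Bigl|\int_{\partial\Omega}\bfF\cdot\bfn\;\rmd S\Bigr|\ \leq\
c\int_{\partial\Omega}|\nabla\bfphi|^2\;\rmd S\ \leq\
c\,\|\bfphi\|_{1,2}\,\|\bfphi\|_{2,2}.
\]
The last step is the trace inequality $W^{1,1}(\Omega)\to L^1(\partial\Omega)$,
applied to $|\nabla\bfphi|^2$. In view of (\ref{basic}), this proves (\ref{rot}).

\end{document}
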